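\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Norm-continuous models for a field of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckus and Bellissard derived continuity and H\"older continuity of the spectrum of a field of self-adjoint operators from the norms of quadratic polynomials. We show that the same hypotheses give the same regularity for the operators themselves, in norm, after a faithful change of representation. The parameter space is arbitrary. In fact, the spectrum map on self-adjoint operators has a Lipschitz right inverse, uniformly under the Lipschitz functional calculus. For commuting $n$-tuples, and so for normal operators, $\alpha$-H\"older spectra always lift in this way if and only if $n=1$ or $\alpha<1$. For $n\geq2$ and $\alpha=1$ the loss is one logarithm, up to a $\log\log$ factor.
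\end{abstract}

\maketitle

\section{Introduction}

\noindent A norm-continuous family of self-adjoint operators has a continuous spectrum, with the same modulus of continuity. Does every continuous family of spectra arise in this way, and at what cost in the modulus? We show that it does, and that the cost is an absolute constant.

Beckus and Bellissard \cite[Theorem~1]{BB} proved that a field $(A_t)_{t\in T}$ of bounded self-adjoint operators has a Vietoris continuous spectrum exactly when $\|p(A_t)\|$ is continuous for all real polynomials $p$ of degree at most two. If the field is bounded and these norms are uniformly $\alpha$-H\"older, then the spectrum is $\alpha/2$-H\"older and the edges of open gaps are $\alpha$-H\"older \cite[Theorems~3 and~4]{BB}. Unitary and normal operators are discussed further in \cite{Aa,Bec}. Here these conclusions about sets are strengthened to conclusions about operators.

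The closest earlier results concern continuous fields of $C^*$-algebras. Haagerup and R{\o}rdam \cite{HR} represented the rotation algebras on one Hilbert space with $1/2$-H\"older generators, and Gao \cite{Ga} did so for noncommutative tori. Kirchberg and Phillips \cite{KP} obtained continuous representations of exact fields over bases such as finite CW complexes, with some control of the modulus. Gerhold, Pandey, Shalit and Solel \cite{GPSS} used the method of \cite{HR} to lift H\"older paths of unitary tuples over an interval. Blanchard \cite{Bl} treated nuclear fields over any compact metrizable base, without a modulus. The mere existence of a continuous representation of a bounded field can be deduced from his theorem. The new points below are the estimates, which require nothing of the base, include the Lipschitz case and hold for all Lipschitz functions of the operators, and their exact range of validity.

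\subsection{An Example: a Loop of Spectra}

\noindent Let $T$ be the circle $[0,1]/(0\sim1)$ and let $F_t=\{0,t,1\}$. This family is Lipschitz for the Hausdorff metric $d_H$. Suppose that $B_t$ is norm continuous on $T$ with $\sigma(B_t)=F_t$. If the $B_t$ commuted with each other, a character of the algebra they generate would give a continuous choice $\lambda(t)\in F_t$ with $\lambda(1/2)=1/2$. Then $\lambda(t)=t$ on $(0,1)$, which is impossible on the circle. So eigenvalue branches do not solve the problem: spectral subspaces have to be moved across open gaps. The difficulty is to do this at bounded speed for infinitely many gaps, of all sizes, at once.

\subsection{Main Results}

\noindent An \emph{$n$-tuple} is a family $A=(A^1,\dots,A^n)$ of commuting bounded self-adjoint operators on a nonzero Hilbert space. Its joint spectrum $\sigma(A)\subset\RM^n$ is characterized by $\|f(A)\|=\max_{\sigma(A)}|f|$ for continuous $f$. Normal operators are the case $n=2$. A \emph{field} is a family $(A_t)_{t\in T}$ of $n$-tuples, each on its own Hilbert space. It is \emph{bounded} if all its spectra lie in one ball.

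\begin{defini}
A \emph{model} of a field $(A_t)_{t\in T}$ is a family $(B_t)_{t\in T}$ of $n$-tuples on a single Hilbert space such that $\sigma(B_t)=\sigma(A_t)$ for all $t$.
\end{defini}

\noindent Equivalently, $f(A_t)\mapsto f(B_t)$ is a faithful representation of $C^*(1,A_t)$. Multiplicities and spectral types, which the hypotheses of \cite{BB} do not see, need not be preserved. Tuples on the same space are compared through the operator version of the Kantorovich metric (cf.\ \cite{Da}),
\[
D(B,B')=\sup\big\{\|f(B)-f(B')\|\,;\ f:\RM^n\to\RM\text{ bounded and $1$-Lipschitz}\big\}.
\]
Taking for $f$ truncations of coordinates and of distance functions gives
\begin{equation}\label{eq-easy}
\max_i\|B^i-B'^{\,i}\|\leq D(B,B'),\qquad d_H\big(\sigma(B),\sigma(B')\big)\leq D(B,B').
\end{equation}
Even for $n=1$, $D$ is not dominated by a multiple of the norm distance \cite{Ka}. Over a metric space $(T,d)$, a model is called \emph{$\alpha$-H\"older} if $D(B_s,B_t)\leq C\,d(s,t)^\alpha$. By the uniform boundedness principle, this means that $t\mapsto f(B_t)$ is $\alpha$-H\"older in norm for every Lipschitz function $f$.

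The first result provides one family that serves for all self-adjoint fields.

\begin{theo}\label{th-line}
On a separable Hilbert space there are self-adjoint operators $B_F$, indexed by the nonempty closed sets $F\subset\RM$, such that $\sigma(B_F)=F$ and
\[
D(B_F,B_G)\leq 114\,d_H(F,G).
\]
Moreover, if $I=(a,b)$ is a gap of $F$, the spectral projection $P_I$ of $B_F$ on $[b,\infty)$ depends only on $I$. If corresponding edges of $I$ and $I'$ differ by at most $\delta$, then $\|P_I-P_{I'}\|\leq 49\,\delta/\min(|I|,|I'|)$.
\end{theo}

\noindent Here a gap is a bounded component of $\RM\setminus F$, and $B_F$ is unbounded if $F$ is. Following \cite{BB}, a field over a topological space is \emph{p2-continuous} if $t\mapsto\|p(A_t)\|$ is continuous for every real polynomial $p$ of degree at most two. Put
\[
d_2(s,t)=\sup_p\big|\,\|p(A_s)\|-\|p(A_t)\|\,\big|,
\]
where $p$ runs over such polynomials with coefficients of $\ell^1$-norm at most one. The field is \emph{p2-$\alpha$-H\"older} if $d_2\leq Cd^\alpha$.

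\begin{coro}\label{co-line}
Every field of bounded self-adjoint operators, or of unitary operators, has a model such that
\[
d_H\big(\sigma(A_s),\sigma(A_t)\big)\leq D(B_s,B_t)\leq180\,d_H\big(\sigma(A_s),\sigma(A_t)\big),\qquad s,t\in T.
\]
In the self-adjoint case, the field is p2-continuous if and only if this model is norm continuous. If it is bounded and p2-$\alpha$-H\"older, then the model is $\alpha/2$-H\"older, and the spectral projection above a gap is locally $\alpha$-H\"older in norm while that gap stays open.
\end{coro}

\noindent For several commuting operators the answer depends on the exponent.

\begin{theo}\label{th-range}
For $n\geq1$ and $\alpha>0$ the following are equivalent.
\begin{itemize}
\item[(i)] Every bounded field of $n$-tuples, over any metric space, whose spectrum is $\alpha$-H\"older has an $\alpha$-H\"older model.
\item[(ii)] $n=1$ or $\alpha<1$.
\end{itemize}
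In these cases the H\"older constant grows by a factor depending only on $n$ and $\alpha$.
\end{theo}

\noindent The hypothesis of \cite{BB} on quadratic polynomials, however, gives a model with the exponent $\alpha/2$ in all cases. That exponent is already optimal for the spectra \cite{BB}.

\begin{theo}\label{th-p2}
Every bounded field of $n$-tuples has a model with $D(B_s,B_t)\leq C\,d_2(s,t)^{1/2}$, where $C$ depends only on $n$ and on the bound. Hence such a field is p2-continuous if and only if it has a norm-continuous model. If it is p2-$\alpha$-H\"older for some $\alpha>0$, it has an $\alpha/2$-H\"older model.
\end{theo}

\noindent The last result measures the failure at $\alpha=1$. Let $\Kk$ be the set of nonempty compact subsets of the closed unit ball $\Sigma\subset\RM^n$. For a family $B=(B_F)_{F\in\Kk}$ of $n$-tuples on one Hilbert space with $\sigma(B_F)=F$, let
\[
\omega_B(\delta)=\sup\{D(B_F,B_G)\,;\ d_H(F,G)\leq\delta\}.
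\]

\begin{theo}\label{th-end}
Let $n\geq2$. There are absolute constants $c,\delta_0>0$ such that
\begin{itemize}
\item[(i)] some such family satisfies $\omega_B(\delta)\leq C_n\,\delta\log(1/\delta)$ for $0<\delta\leq\delta_0$;
\item[(ii)] every such family satisfies $\omega_B(\delta)\geq c\,\delta\,\dfrac{\log(1/\delta)}{\log\log(1/\delta)}$ for $0<\delta\leq\delta_0$.
\end{itemize}
\end{theo}

\noindent Two questions at this endpoint are not settled here. One is the $\log\log$ factor between (i) and (ii). The other is whether a Lipschitz bound can hold for the norms $\|B^i_F-B^i_G\|$ alone when $n\geq2$. Statement (ii) concerns $D$ and does not exclude this.

\section{Lipschitz Continuity on the Line}

\subsection{The Core Argument}

\noindent Both constructions in this paper rest on the familiar fact that an infinite sum absorbs one more summand. This is the Eilenberg swindle, as used in Kuiper's theorem \cite{Ku}. On the line it is applied inside each gap separately, so that the errors made in different gaps do not add up.

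Let $\Hh=L^2(\RM)\otimes\ell^2$, let $X$ be multiplication by $x$, and fix an isometry $\iota:\Hh\otimes\ell^2\to\ell^2$. Write $[u]_0^h=\min(h,\max(0,u))$. Let $e_0,e_-,e_+$ be the coordinate projections of $\Ee=\CM\oplus\ell^2\oplus\ell^2$. Both $e_+$ and $e_0+e_+$ have infinite rank and corank. So $e^{iH}e_+e^{-iH}=e_0+e_+$ for some self-adjoint $H$ with $\|H\|\leq\pi$. Put
\[
q(\tau)=e^{i\theta H}e_+e^{-i\theta H},\qquad\theta=[3\tau-1]_0^1 .
\]
This projection equals $e_+$ for $\tau\leq1/3$ and $e_0+e_+$ for $\tau\geq2/3$. It is $3\pi$-Lipschitz in $\tau$, because $\|[H,e_+]\|\leq\pi$.

For a bounded interval $I=(a,b)$ let $\tau_I(x)=[(x-a)/|I|]_0^1$. Let $\xi_I^-$ and $\xi_I^+$ be the restrictions of $(6/|I|)^{1/2}\sin(3\pi\tau_I)$ to the left and right thirds of $I$. They are unit vectors of $L^2(\RM)$. On $\Hh\otimes\Ee=\Hh\oplus(\Hh\otimes\ell^2)\oplus(\Hh\otimes\ell^2)$ define
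\[
R_I(u,v,w)=u+\xi_I^-\otimes\iota v+\xi_I^+\otimes\iota w\in\Hh ,
\]
so that $\|R_I\|\leq\sqrt2$. Let $q_I$ act on $\Hh\otimes\Ee=L^2(\RM;\ell^2\otimes\Ee)$ as multiplication by $1\otimes q(\tau_I(x))$, and write $e_+$ for $1\otimes e_+$. Set
\[
P_I=R_I\,(q_I-e_+)\,R_I^*,\qquad Q_I=P_I-\tau_I(X).
\]

\begin{lemma}\label{le-core}
The operator $P_I$ is a projection. It satisfies $Q_I=1_I(X)Q_I1_I(X)$, and its restriction to $1_I(X)\Hh$ is neither $0$ nor $1$. If corresponding edges of $I$ and $I'$ differ by at most $\delta$, and $\ell=\min(|I|,|I'|)$, then
\[
\|P_I-P_{I'}\|\leq49\,\delta/\ell,\qquad\|Q_I-Q_{I'}\|\leq50\,\delta/\ell.
\]
\end{lemma}

\begin{proof}
Let $E_0$ and $E_+$ be the spectral projections of $X$ on the middle third of $I$ and on the half-line to the right of that third. Put $V=R_I(E_0\otimes1)$. The three terms of $V$ take values in different thirds of $I$. Hence $V$ is a partial isometry with initial projection $E_0\otimes1$ and range in $1_I(X)\Hh$, and $E_+V=Ve_+$. In particular $E_+$ commutes with $VV^*$. From $q_I-e_+=E_+\otimes e_0+(q_I-e_+)(E_0\otimes1)$ we get
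\[
P_I=E_+(1-VV^*)+Vq_IV^* .
\]
This is a sum of two orthogonal projections, and it agrees with $1_{[b,\infty)}(X)$ on the complement of $1_I(X)\Hh$. Since $q(\tau)\neq0,1$, the first assertions follow.

Now move the edges linearly from $I$ to $I'$ in unit time. The length stays at least $\ell$, and differentiation gives $|\dot\tau|\leq\delta/\ell$ and $\|\dot\xi^\pm\|\leq(3\pi+1)\delta/\ell$. As $\dot\xi^-$ and $\dot\xi^+$ have disjoint supports, $\|\dot R\|\leq(3\pi+1)\delta/\ell$. Using $\|q_I-e_+\|\leq1$,
\[
\|P_I-P_{I'}\|\leq\big(2\sqrt2\,(3\pi+1)+6\pi\big)\delta/\ell\leq49\,\delta/\ell .
\]
The bound for $Q_I$ follows from $\|\tau_I-\tau_{I'}\|_\infty\leq\delta/\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-line}}

\noindent Decompose $\Hh$ according to $F$ and the components of its complement. Let $B_F$ be $X$ on $1_F(X)\Hh$, and $a+(b-a)P_I$ on $1_I(X)\Hh$ for each gap $I=(a,b)$. Over an unbounded component, let it be the finite endpoint of that component. Then $\sigma(B_F)\subset F$. The spectrum contains the interior of $F$ and the finite endpoints of all components of $\RM\setminus F$. These points are dense in $F$, so $\sigma(B_F)=F$. The assertions on spectral projections follow from Lemma~\ref{le-core}.

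Let $f$ be bounded, real and $1$-Lipschitz. Let $f_F$ be the $1$-Lipschitz function that equals $f$ on $F$, is affine on each gap and is constant on each unbounded component of $\RM\setminus F$. Then
\begin{equation}\label{eq-dec}
f(B_F)=f_F(X)+\sum_{I=(a,b)\text{ gap of }F}Y_I,\qquad Y_I=\big(f(b)-f(a)\big)Q_I .
\end{equation}
The sum is an orthogonal one, and $\|Y_I\|\leq|I|$ since $\|Q_I\|\leq1$. Let $0<\delta=d_H(F,G)<\infty$. We compare the terms of \eqref{eq-dec} for $F$ and $G$.

The function $f_F-f_G$ is bounded by $2\delta$ on $F\cup G$. It is affine on the gaps of $F\cup G$ and constant on the unbounded components of the complement. Thus $\|f_F-f_G\|_\infty\leq2\delta$.

Call a gap $I$ of $F$ and a gap $I'$ of $G$ \emph{partners} if both are longer than $2\delta$ and their corresponding edges differ by at most $\delta$. Left edges of distinct gaps of one set, each longer than $2\delta$, are more than $2\delta$ apart. So a gap has at most one partner. A gap $(a,b)$ longer than $4\delta$ has one, because the other set avoids $(a+\delta,b-\delta)$ and has points within $\delta$ of $a$ and of $b$. The gaps without partners therefore contribute at most $4\delta$ for each of the two sets.

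For partners with, say, $|I|\leq|I'|$, Lemma~\ref{le-core} gives
\[
\|Y_I-Y_{I'}\|\leq|I|\,\|Q_I-Q_{I'}\|+2\delta\leq52\,\delta .
\]
Each real number lies in at most two of the sets $I\cup I'$. Hence, for a unit vector $u$,
\[
\sum_{\text{partners}}|\langle u,(Y_I-Y_{I'})u\rangle|\leq52\,\delta\sum_{\text{partners}}\|1_{I\cup I'}(X)u\|^2\leq104\,\delta .
\]
Altogether $\|f(B_F)-f(B_G)\|\leq(2+8+104)\,\delta$. \qed

\subsection{Proof of Corollary~\ref{co-line}}

\noindent In the self-adjoint case take $B_t=B_{\sigma(A_t)}$. In the unitary case take $B_t=\exp(iB_{F_t})$ with $F_t=\{x\in\RM\,;\,e^{ix}\in\sigma(A_t)\}$. Here $x\mapsto e^{ix}$ is $1$-Lipschitz, $d_H(F_s,F_t)\leq\frac\pi2\,d_H(\sigma(A_s),\sigma(A_t))$, and $57\pi<180$. The lower bound is \eqref{eq-easy}. The remaining assertions follow from Theorem~\ref{th-line} and the results of \cite{BB} recalled in the introduction. \qed

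\begin{rem}
No family with $\sigma(B_F)=F$ satisfies $\|B_F-B_G\|\leq d_H(F,G)$. Suppose one did, and write $B_{\{j-2,j+2\}}=j-2+4P_j$ with projections $P_j$, for $j=0,\pm1$. The inequality gives $0\leq P_j-P_{j+1}\leq1/2$ for $j=-1,0$, so the three projections coincide. Then $B_{\{-2,0,2\}}$ is within distance $1$ of both $B_{\{-2,2\}}\pm1$. It therefore equals $B_{\{-2,2\}}$, which has the wrong spectrum.
\end{rem}

\section{H\"older Continuity in Higher Dimensions}

\noindent In $\RM^n$ the complement of the spectrum no longer splits into intervals with two edges. It is emptied instead one scale after another. The outcome is the following statement.

\begin{proposi}\label{pr-main}
Let $0<\alpha\leq1$, let $d$ be a pseudo-metric on $T$, and let $F_t\in\Kk$ satisfy $d_H(F_s,F_t)\leq d(s,t)^\alpha$. On a separable Hilbert space there are $n$-tuples $B_t$ with $\sigma(B_t)=F_t$ such that, with $\delta=d(s,t)^\alpha$,
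\[
D(B_s,B_t)\leq\begin{cases}C\delta&\text{if }\alpha<1,\\ C\delta\log(2+1/\delta)&\text{if }\alpha=1.\end{cases}
\]
Here and in the proof, $C$ denotes constants depending only on $n$ and $\alpha$.
\end{proposi}

\subsection{Kernels}

\noindent Regularize the distance to $F_t$ by an infimal convolution in the parameter:
\[
\rho_t(x)=\Big(\inf_{t'\in T}\big\{\dist(x,F_{t'})^{1/\alpha}+d(t,t')\big\}\Big)^{\alpha},\qquad x\in\Sigma .
\]
This function is continuous in $x$. Since $\dist(x,F_t)\leq\dist(x,F_{t'})+d(t,t')^\alpha$,
\begin{equation}\label{eq-rho}
\tfrac12\dist(x,F_t)\leq\rho_t(x)\leq\dist(x,F_t)\leq2,\qquad|\rho_s^{1/\alpha}-\rho_t^{1/\alpha}|\leq d(s,t).
\end{equation}
In particular $|\rho_s-\rho_t|\leq\delta$. Let $\chi(u)=[2-2u]_0^1$. For $x\in\Sigma\setminus F_t$ and $z\in\Sigma$ define the Whitney-type kernel
\[
\phi_t(x,z)=\chi\Big(\frac{|x-z|}{6\rho_t(x)}\Big)\,\chi\Big(\frac{4\rho_t(z)}{\rho_t(x)}\Big),\qquad
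\psi_t(x,z)=\frac{\phi_t(x,z)}{\|\phi_t(x,\cdot)\|_{L^2(\Sigma)}} ,
\]
and put $\psi_t(x,\cdot)=0$ for $x\in F_t$. If $y\in F_t$ is nearest to $x$, then $\phi_t(x,z)=1$ for $|z-y|\leq\rho_t(x)/8$. So $\|\phi_t(x,\cdot)\|^2\geq\rho_t(x)^n/C$. Also
\begin{equation}\label{eq-supp}
\psi_t(x,z)\neq0\quad\Longrightarrow\quad|x-z|\leq6\rho_t(x),\quad\rho_t(z)\leq\rho_t(x)/4 .
\end{equation}

\begin{lemma}\label{le-ker}
If $\rho_t(x)>5\delta$, then $\|\psi_s(x,\cdot)-\psi_t(x,\cdot)\|\leq C\,(\delta/\rho_t(x))^{1/\alpha}$.
\end{lemma}

\begin{proof}
Regard $\phi$ as a function of $u=\rho(x)^{1/\alpha}$ and $v=\rho(z)^{1/\alpha}$. Since $\chi'$ is supported in $[1/2,1]$, both partial derivatives are bounded by $C/u$. From $t$ to $s$, the quantities $u$ and $v$ change by at most $\delta^{1/\alpha}\leq\rho_t(x)^{1/\alpha}/5$. Hence $|\phi_s(x,z)-\phi_t(x,z)|\leq C(\delta/\rho_t(x))^{1/\alpha}$. This difference vanishes for $|x-z|>8\rho_t(x)$. The lower bound on $\|\phi_t(x,\cdot)\|$ finishes the proof.
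\end{proof}

\subsection{Emptying a Region}

\noindent In this subsection $t$ is fixed and omitted. Let $\Hh=L^2(\Sigma;\ell^2)$, and identify functions on $\Sigma$ with multiplication operators. Fix isometries $\iota_j:\Hh\to\ell^2$, $j\geq1$, with orthogonal ranges. For a real Borel kernel $\kappa$ with $|\kappa|:=\sup_x\|\kappa(x,\cdot)\|_{L^2}<\infty$, define $J_j[\kappa]$ on $\Hh$ by
\[
(J_j[\kappa]u)(z)=\iota_j\big(\kappa(\cdot,z)u\big).
\]
By Fubini's theorem, $J_i[\kappa]^*J_j[\kappa']$ vanishes for $i\neq j$, and for $i=j$ it is multiplication by $\int\kappa(x,z)\kappa'(x,z)\,dz$. Consequently
\begin{equation}\label{eq-J}
\|J_j[\kappa]\|\leq|\kappa|,\qquad\Big\|\sum_jJ_{j+m}[\kappa]\,J_j[\kappa']^*\Big\|\leq|\kappa|\,|\kappa'|\quad(m=0,1),
\end{equation}
with strongly convergent sums. Moreover $[f,J_j[\kappa]]=J_j[\kappa^f]$, where $\kappa^f(x,z)=(f(z)-f(x))\kappa(x,z)$.

All sets $\Omega,\Omega'$ below are Borel subsets of $\Sigma$ on which $\rho$ is bounded away from zero. The operators $\Psi_j=J_j[1_\Omega(x)\psi(x,z)]$ are partial isometries with initial projection $1_\Omega$ and orthogonal ranges. Put
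\[
V_\Omega=\Psi_1,\qquad S_\Omega=1+\sum_{j\geq1}(\Psi_{j+1}-\Psi_j)\Psi_j^* .
\]
Then $S_\Omega$ is an isometry and $S_\Omega S_\Omega^*+V_\Omega V_\Omega^*=1$. By \eqref{eq-supp}, $V_\Omega$ is nilpotent. As for the transfer function of a unitary colligation, define
\[
W_\Omega u=(1-1_\Omega)a,\qquad\text{where $a$ is the unique solution of }a=S_\Omega u+V_\Omega a .
\]

\begin{lemma}\label{le-W}
\begin{itemize}
\item[(i)] $W_\Omega$ is an isometry with range $(1-1_\Omega)\Hh$.
\item[(ii)] If $\Omega\cap\Omega'=\emptyset$ and $\psi=0$ on $\Omega'\times\Omega$, then $W_{\Omega\cup\Omega'}=W_{\Omega'}W_\Omega$.
\item[(iii)] If $\psi=0$ on $\Omega\times\Omega$, then $W_\Omega=S_\Omega+V_\Omega-1_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S,V$ for the operators of $\Omega$, and use primes for $\Omega'$.

(i) Since $Su\perp Va$, we have $\|a\|^2=\|u\|^2+\|1_\Omega a\|^2$. So $W_\Omega$ is an isometry. Given $h$ with $1_\Omega h=0$, solve $a=h+V^*a$. Then $(1-1_\Omega)a=h$ and $1_\Omega a=V^*a$, so $Va=VV^*a$. Thus $u=S^*a$ satisfies $Su=a-Va$, and $W_\Omega u=h$.

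(ii) Disjointness gives $(\Psi_i')^*\Psi_j=0$ for all $i,j$. Hence $S'S=S_{\Omega\cup\Omega'}$ and $S'V=V$, while $V+V'=V_{\Omega\cup\Omega'}$. The hypothesis on $\psi$ gives $1_\Omega\Psi_j'=0$, so $1_\Omega V'=0$ and $1_\Omega S'=S'1_\Omega=1_\Omega$. Let $a=Su+Va$ and $a'=S'W_\Omega u+V'a'$. Then $1_\Omega a'=0$, and $a''=1_\Omega a+a'$ satisfies
\[
a''=S'a+V'a'=S'Su+(V+V')a'' .
\]
Therefore $W_{\Omega\cup\Omega'}u=(1-1_{\Omega'})a'=W_{\Omega'}W_\Omega u$.

(iii) Here $1_\Omega V=0$ and $1_\Omega S=1_\Omega$. So $1_\Omega a=1_\Omega u$ and $a=Su+Vu$.
\end{proof}

Let $f$ be real and $1$-Lipschitz. Suppose that $\Omega$ is partitioned into \emph{shells} $\Omega_0,\dots,\Omega_m$, meaning that $\psi=0$ on $\Omega_k\times\Omega_j$ whenever $j\leq k$. Write $W_k=W_{\Omega_k}$, $U_0=1$ and $U_k=W_{k-1}\cdots W_0$. By Lemma~\ref{le-W}(ii), $W_\Omega=U_{m+1}$. Telescoping gives
\begin{equation}\label{eq-tel}
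W_\Omega^*fW_\Omega=f+\sum_{k=0}^mU_{k+1}^*\,[f,W_k]\,U_k .
\end{equation}
Lemma~\ref{le-W}(iii), the Leibniz rule, \eqref{eq-supp} and \eqref{eq-J} yield
\begin{equation}\label{eq-com}
\|[f,W_k]\|\leq5\,\big|(1_{\Omega_k}(x)\psi)^f\big|\leq30\sup_{\Omega_k}\rho .
\end{equation}

\begin{lemma}\label{le-lim}
There is an $n$-tuple $B$ on $\Hh$ with $\sigma(B)=F$ and the following property. If $\psi=0$ on $(\Sigma\setminus\Omega)\times\Omega$ and $\rho\leq r$ on $\Sigma\setminus\Omega$, then $\|f(B)-W_\Omega^*fW_\Omega\|\leq60\,r$ for every real $1$-Lipschitz $f$.
\end{lemma}

\begin{proof}
Put $\pi_\epsilon(f)=W_{\{\rho>\epsilon\}}^*fW_{\{\rho>\epsilon\}}$. By Lemma~\ref{le-W}(i), this is a unital $*$-representation of $C(\Sigma)$, and $\|\pi_\epsilon(f)\|$ is the essential supremum of $|f|$ on $\{\rho\leq\epsilon\}$. By \eqref{eq-rho}, this norm tends to $\max_F|f|$ as $\epsilon\to0$.

Let $\Omega$ be as in the statement, let $0<\epsilon<\inf_\Omega\rho$, and put $\Omega'=\{\rho>\epsilon\}\setminus\Omega$. Then $W_{\{\rho>\epsilon\}}=W_{\Omega'}W_\Omega$. The sets $\Omega'\cap\{2^{-k-1}r<\rho\leq2^{-k}r\}$ are shells of $\Omega'$. So \eqref{eq-tel} and \eqref{eq-com} give $\|W_{\Omega'}^*fW_{\Omega'}-f\|\leq60\,r$, and hence
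\[
\|\pi_\epsilon(f)-W_\Omega^*fW_\Omega\|\leq60\,r .
\]
The choice $\Omega=\{\rho>r\}$ shows that $\pi_\epsilon(f)$ converges in norm for Lipschitz $f$, and so for all $f\in C(\Sigma)$. Let $B$ be the image of the coordinate functions under the limit representation.
\end{proof}

\subsection{Proof of Proposition~\ref{pr-main}}

\noindent Let $B_t$ be the tuple constructed in Lemma~\ref{le-lim}. If $\delta=0$, then $\rho_s=\rho_t$ and $B_s=B_t$. Otherwise put $\Omega=\{\rho_t>5\delta\}$, on which $\rho_s>4\delta$. By \eqref{eq-supp} and $|\rho_s-\rho_t|\leq\delta$, both $\psi_s(x,z)$ and $\psi_t(x,z)$ vanish unless
\begin{equation}\label{eq-both}
\rho_t(z)\leq\tfrac14\big(\rho_t(x)+5\delta\big).
\end{equation}
So Lemma~\ref{le-lim} applies to $\Omega$ for both parameters, with $r=6\delta$. Up to an error $720\,\delta$, it remains to compare the operators $W_\Omega^*fW_\Omega$ built from $\psi_s$ and from $\psi_t$.

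Let $r_k=2^{1-k}$ and $\Omega_k=\Omega\cap\{r_k/2<\rho_t\leq r_k\}$, for those $k\geq0$ with $r_k>5\delta$. By \eqref{eq-both}, these are shells for both kernels. For $x\in\Omega_k$, both kernels vanish when $|x-z|>8r_k$, and by Lemma~\ref{le-ker} they differ in $L^2$ by at most $C\eta_k$, where $\eta_k=(\delta/r_k)^{1/\alpha}$. Lemma~\ref{le-W}(iii) and \eqref{eq-J} then give
\[
\|W_k^s-W_k^t\|\leq C\eta_k,\qquad\|[f,W_k^s-W_k^t]\|\leq Cr_k\eta_k .
\]
By \eqref{eq-com}, the right-hand sides of \eqref{eq-tel} for $s$ and $t$ thus differ by at most
\[
C\sum_kr_k\sum_{j\leq k}\eta_j\leq2C\sum_jr_j\eta_j=2C\delta\sum_{j:\,r_j>5\delta}(\delta/r_j)^{1/\alpha-1}.
\]
For $\alpha<1$ the last sum is bounded by a convergent geometric series. For $\alpha=1$ it has at most $C\log(2+1/\delta)$ terms, all equal to one. \qed

\subsection{Proof of Theorem~\ref{th-p2}}

\noindent Let the spectra lie in the ball of radius $m$ about $0$. As in \cite{BB}, for $|x|\leq m$ the polynomial $p(y)=4m^2-|y-x|^2$ satisfies $\|p(A_t)\|=4m^2-\dist(x,\sigma(A_t))^2$. Letting $x$ run over $\sigma(A_s)\cup\sigma(A_t)$ gives
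\[
d_H\big(\sigma(A_s),\sigma(A_t)\big)\leq\big(C_{n,m}\,d_2(s,t)\big)^{1/2}.
\]
Since $d_2$ is a pseudo-metric, Proposition~\ref{pr-main} with exponent $1/2$ provides the model after rescaling. The functions $p\mapsto\|p(A_t)\|$ are uniformly Lipschitz on a finite-dimensional space. So p2-continuity implies $d_2(s,t)\to0$ as $s\to t$, and the model is norm continuous. Conversely, $\|p(A_t)\|=\|p(B_t)\|$ is continuous for any norm-continuous model. \qed

\subsection{Proof of Theorem~\ref{th-end}}

\noindent Part (i) is Proposition~\ref{pr-main} with $T=\Kk$, $d=d_H$ and $\alpha=1$.

For (ii) only subsets of a planar unit disc are used. Let $\mu_F$ be the spectral measure of $B_F$ in a fixed unit vector. It is a probability measure on $F$. Fix $\delta$ and put $\Lambda=2\omega_B(\delta)/\delta$. The sets
\[
\{(1-\lambda)x+\lambda y\,;\ x\in F,\ y\in G,\ |x-y|\leq d_H(F,G)\},\qquad0\leq\lambda\leq1,
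\]
form a geodesic from $F$ to $G$. Subdividing it gives
\begin{equation}\label{eq-mu}
|\mu_F(f)-\mu_G(f)|\leq\Lambda\,\mathrm{Lip}(f)\,\max\{\delta,d_H(F,G)\}.
\end{equation}
Set
\[
N=\lceil8\Lambda\rceil+12,\qquad M=16N^4,\qquad r_k=M^{-3k},\qquad\ell_k=r_k/M^2=Mr_{k+1}.
\]
We show that $\delta\leq r_{N+1}$ is impossible. This gives $\log(1/\delta)<3(N+1)\log(16N^4)$, which implies (ii). So assume $\delta\leq r_{N+1}$.

The idea is to place a copy of the example of the introduction, with many moving points, on each side of a polygon, and to repeat this on $N$ scales. The velocities are composed by reflections and so remain bounded. Yet on every scale the spectral measure has to jump back against the motion.

\medskip\noindent\emph{Step 1: the sets.}
For $1\leq k\leq N$ let $\Pi_k$ be a regular $M$-gon inscribed in the circle of radius $r_k$ about $0$, with vertex set $\mathcal V_k$. Its rotation angle is chosen in Step~4. Write each side as $\{P+ue\,;\,0\leq u\leq h\}$ with $|e|=1$. A \emph{bead} of level $k$ is a pair consisting of a side and an integer $j$. It defines the map
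\[
b(\xi)=P+\big[\,j\ell_k-2\langle\xi,e\rangle\,\big]_0^h\,e,\qquad\xi\in\RM^2 .
\]
A \emph{branch} $\beta=(b_1,\dots,b_N)$ consists of one bead of each level, with side directions $e_1,\dots,e_N$. Define orthogonal matrices by $O_1=1$ and $O_{k+1}v=O_kv-2\langle O_kv,e_k\rangle e_k$. Put
\[
z_k=b_k(O_k\xi),\qquad w_k=\min\{1,\dist(z_k,\mathcal V_k)/\ell_k\},\qquad c_k=w_1\cdots w_{k-1},
\]
\[
y_\beta(\xi)=\xi+\sum_{k=1}^Nc_kz_k,\qquad g_\beta(\xi)=\sum_{k=1}^Nc_kO_k^{-1}z_k ,
\]
where $c_1=1$. For $\xi\in[0,1/2]^2$ the set $F_\xi$ of all points $y_\beta(\xi)$ is a finite subset of the unit disc. Write $\mu_\xi=\mu_{F_\xi}$. Call $\beta$ \emph{good at level $k$} (for $\xi$) if $\dist(z_k,\mathcal V_k)\geq2\ell_k$, and \emph{good} if this holds at all levels. Let $F_\xi^{\rm good}$ be the set of points $y_\beta(\xi)$ with $\beta$ good.

\medskip\noindent\emph{Step 2: dependence on $\xi$.}
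Differentiate along a line with unit direction $v$. Almost everywhere,
\[
c_k\dot z_k=\tilde c_k(O_{k+1}-O_k)v,\qquad\tilde c_k=c_k1_{\{w_k>0\}},\qquad1\geq\tilde c_1\geq\dots\geq\tilde c_N\geq0 .
\]
So $v+\sum_kc_k\dot z_k$ is a convex combination of the unit vectors $O_kv$. Moreover $|\dot w_j|\leq2/\ell_j$, whence $\sum_k|\dot c_k|\,r_k\leq4N/M\leq1$. It follows that each $y_\beta$ is $2$-Lipschitz, and so is $\xi\mapsto F_\xi$. It also follows that
\[
\langle\dot g_\beta,v\rangle\leq1-2\sum_k\tilde c_k\langle O_kv,e_k\rangle^2 .
\]
Let $v_1,v_2$ be the standard basis. If $\beta$ is good for $\xi$, then all $\tilde c_k$ equal $1$ within distance $\delta$ of $\xi$, because $2\delta\leq\ell_N$. Since $\sum_i\langle O_kv_i,e_k\rangle^2=1$,
\begin{equation}\label{eq-div}
\sum_{i=1}^2\big\langle g_\beta(\xi+\delta v_i)-g_\beta(\xi),v_i\big\rangle\leq2\delta-2N\delta\,1_{\{\beta\text{ good}\}} .
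\end{equation}

\medskip\noindent\emph{Step 3: dependence on the branch.}
Fix $\xi$ and two branches $\beta,\beta'$. Let $k$ be the first index with $z_k\neq z_k'$. A point with $w_j>0$ lies on only one side of $\Pi_j$. So up to the index $k$ the two branches have the same $c_j$, and the same $O_j$ whenever $c_j>0$. If there is no such $k$, or if $c_k=0$, then $y_\beta=y_{\beta'}$ and $g_\beta=g_{\beta'}$.

Otherwise let $\eta=|z_k-z_k'|$. The open disc of radius $w_k\ell_k$ about $z_k$ contains no vertex and meets no other side. On the side of $z_k$, bead positions other than vertices are spaced by $\ell_k$. Hence $w_k\ell_k\leq\eta$, and likewise $w_k'\ell_k\leq\eta$. In each of the sums defining $y$ and $g$, the terms of index larger than $k$ therefore total at most $2r_{k+1}c_k\eta/\ell_k\leq c_k\eta/8$. Consequently
\begin{equation}\label{eq-sep}
|y_\beta-y_{\beta'}|\geq\tfrac34c_k\eta,\qquad|g_\beta-g_{\beta'}|\leq\tfrac54c_k\eta\leq2|y_\beta-y_{\beta'}| .
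\end{equation}
By Lipschitz extension there are $2$-Lipschitz functions $f_{\xi,i}:\RM^2\to\RM$ with $f_{\xi,i}(y_\beta(\xi))=\langle g_\beta(\xi),v_i\rangle$ for all $\beta$.

\medskip\noindent\emph{Step 4: choice of the polygons.}
Let $L=\lfloor1/(2\delta)\rfloor$, and let $\operatorname{Av}$ denote the average over $\xi\in\delta\{0,\dots,L-1\}^2$. We choose the polygons successively so that
\begin{equation}\label{eq-good}
\operatorname{Av}\mu_\xi(F_\xi^{\rm good})\geq1/2 .
\end{equation}
Suppose that $\Pi_1,\dots,\Pi_{k-1}$ are chosen. They determine the centers $x_\beta=\xi+\sum_{j<k}c_jz_j$, and the union $\widetilde F_\xi$ of the circles with center $x_\beta$ and radius $c_kr_k$. The polygon $\Pi_k$ is within $5\ell_k$ of its circle, the beads are $\ell_k$-dense in it, and later levels add at most $\ell_k$. So $d_H(F_\xi,\widetilde F_\xi)\leq7\ell_k$ for every choice of $\Pi_k,\dots,\Pi_N$.

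Let $Z_\xi$ be the set of centers of the branches that are good at all levels below $k$. The first inequality in \eqref{eq-sep} also holds for truncated sums. It shows that distinct points of $Z_\xi$ are at least $\frac34\ell_{k-1}>4r_k$ apart. Put
\[
\theta_\xi(y)=\max\Big\{0,\,1-\frac{\dist(y,Z_\xi+\mathcal V_k)}{M^{1/2}\ell_k}\Big\}.
\]
For fixed $y$, at most one $x\in Z_\xi$ has $|y-x|<2r_k$. Under a uniformly random rotation of $\Pi_k$, each vertex falls within $M^{1/2}\ell_k=M^{-3/2}r_k$ of $y-x$ with probability at most $M^{-3/2}$. So $\theta_\xi(y)$ has expectation at most $M^{-1/2}$. Since $\widetilde F_\xi$ does not depend on $\Pi_k$, we can choose $\Pi_k$ with $\operatorname{Av}\mu_{\widetilde F_\xi}(\theta_\xi)\leq M^{-1/2}$. By \eqref{eq-mu}, whatever the later choices,
\[
\operatorname{Av}\mu_\xi(\theta_\xi)\leq(1+7\Lambda)M^{-1/2}\leq\frac1{4N}.
\]
If $\beta$ first fails to be good at level $k$, then $y_\beta(\xi)$ is within $3\ell_k$ of $Z_\xi+\mathcal V_k$, so $\theta_\xi(y_\beta(\xi))\geq1/2$. Such points thus have average mass at most $1/(2N)$. Summing over $k$ proves \eqref{eq-good}.

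\medskip\noindent\emph{Step 5: conclusion.}
Let $\Phi_i(\xi)=\mu_\xi(f_{\xi,i})$, so that $|\Phi_i|\leq2r_1$. Put $\xi'=\xi+\delta v_i$. By \eqref{eq-mu} and Step~2,
\[
\Phi_i(\xi')\leq\mu_\xi(f_{\xi',i})+4\Lambda\delta,\qquad f_{\xi',i}(y_\beta(\xi))\leq\langle g_\beta(\xi'),v_i\rangle+4\delta .
\]
Represent each point of $F_\xi$ by a branch, a good one if possible, and use \eqref{eq-div}. This gives
\[
\sum_{i=1}^2\big(\Phi_i(\xi+\delta v_i)-\Phi_i(\xi)\big)\leq\delta\big(8\Lambda+10-2N\mu_\xi(F_\xi^{\rm good})\big).
\]
The average of the left-hand side telescopes, and is at least $-8r_1/L\geq-\delta$. With \eqref{eq-good} we obtain $N\leq8\Lambda+11$, which contradicts the definition of $N$. \qed

\subsection{Proof of Theorem~\ref{th-range}}

\noindent If $n=1$, use Theorem~\ref{th-line}. If $\alpha<1$, rescale the operators and the metric and use Proposition~\ref{pr-main}; the resulting factor depends only on $n$ and $\alpha$. Finally let $n\geq2$ and $\alpha\geq1$. Give $T=\Kk$ the metric $d=d_H^{1/\alpha}$, and let $A_F$ be any $n$-tuple with spectrum $F$. The spectrum of this field is $\alpha$-H\"older. An $\alpha$-H\"older model would satisfy $\omega_B(\delta)=O(\delta)$, which Theorem~\ref{th-end}(ii) excludes. \qed

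\end{document}
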